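# Classical Feedback Enlarges the Capacity Region of the Pure-Loss Bosonic Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-receiver pure-loss bosonic broadcast channel with mean input photon number $N$ and classical feedback. Such feedback is known to be useless when there is one receiver. We show that with two or more receivers it enlarges the capacity region for all transmissivities and all $N>0$. With two receivers, it improves every no-feedback rate pair whose two rates are positive.

We also prove an outer bound that allows arbitrary quantum memories at all terminals, and we show that it is tight in two regimes. As $N\to0$, it determines the rates per photon up to an additive constant. This covers the whole capacity region for two receivers or for any number of identical receivers, and the equal-rate capacity of every channel. For $K$ identical receivers, feedback multiplies the sum-capacity by a factor tending to $K/(1+\frac12+\dots+\frac1K)$. At every fixed $N$, the bound gives the exact slope of the two-receiver capacity region at the corner of the weaker receiver.

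**Index Terms:** Bosonic channel, broadcast channel, capacity region, classical feedback, photon efficiency.

## I. Introduction

The pure-loss bosonic broadcast channel (BC) describes a beam of light that is divided among several receivers. To our knowledge, it has been open whether classical feedback increases its capacity region. Two neighbouring questions are settled. The single-receiver capacity was found in [1], and Ding, Quek, Shor, and Wilde [2] proved that classical feedback does not increase it. For two receivers without feedback, Guha, Shapiro, and Erkmen [3] found the capacity region subject to an entropy conjecture, which was recently proved in [4].

More is known for classical BCs. Feedback is useless on physically degraded channels [5], but it helps on many others [6]–[9]. For packet erasure BCs, the feedback capacity region is known in several cases [10]–[12].

These results do not carry over directly. A quantum receiver must measure before it can feed anything back, and measuring can destroy the advantage of the collective decoder that it needs to reach the no-feedback capacity. The converse is also different. Feedback allows the terminals to build up entanglement, and on some quantum channels it raises even the single-user capacity [13]. For multi-user quantum channels, Levi and Pereg [14] have shown a feedback gain on a multiple-access channel.

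In this paper we present an outer bound and two coding schemes. In both schemes a satellite signal is displaced by a cloud codeword. Each receiver decodes the cloud with a gentle collective measurement and undoes the displacement. Only then does it detect photons and generate feedback.

Our results are as follows.

- Feedback enlarges the capacity region of every pure-loss BC with at least two receivers (Theorem 6).
- In the photon-starved regime, our inner and outer bounds agree up to a constant number of nats per photon in the cases listed in the abstract (Theorem 4). For $K$ identical receivers, the previously available bounds on the sum-capacity differ by a factor tending to $K$.
- At every photon number, the bounds agree to first order at the corner of the weakest receiver. This holds in all directions for two receivers or identical receivers, and in a cone of directions otherwise (Theorem 5).

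We do not determine the whole capacity region at a fixed $N$.

Sections II–IV contain the model, earlier bounds, and definitions. Section V shows the source of the gain in a simple case. Sections VI and VII state the results, and Section VIII evaluates them. Section IX describes the schemes, and Section X discusses related setups. The longer proofs are in the appendices.

### A. Notation

Logarithms are natural. We write $S$ for von Neumann entropy, $H$ for Shannon entropy, and $h$ for binary entropy. Further,
$$g(x):=(1+x)\log(1+x)-x\log x,\qquad L(x):=x\log(1/x),\qquad H_K:=\sum_{k=1}^K\frac1k .$$
A mode with mean photon number $x$ has entropy at most $g(x)$. Coherent states are written $|\alpha\rangle$ and displacement operators $\mathsf D(u)$. We set $[k]:=\{1,\dots,k\}$ and $[x]^+:=\max\{x,0\}$. For a set $T$ of receivers, $Y_T:=(Y_\ell)_{\ell\in T}$, and likewise for other systems.

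## II. Channel Model

For fractions $t_1,\dots,t_j\ge0$ that sum to one, *splitting* a mode $A$ means applying the isometry
$$|\alpha\rangle\mapsto|\sqrt{t_1}\alpha\rangle\otimes\dots\otimes|\sqrt{t_j}\alpha\rangle .$$
Keeping one output of fraction $\tau$ defines the pure-loss channel $\mathcal L_\tau$. Two properties follow by checking them on coherent states.

- **(P1)** A group of outputs of total fraction $\tau$ is the image of $\mathcal L_\tau(A)$ under a fixed isometry.
- **(P2)** Displacing the input by $u$ displaces an output of fraction $t$ by $\sqrt t\,u$.

The BC $\mathcal N$ has $K\ge2$ receivers with transmissivities
$$0<\eta_1\le\dots\le\eta_K,\qquad \eta_1+\dots+\eta_K\le1 .$$
It splits the input, gives the output $B_k$ of fraction $\eta_k$ to Receiver $k$, and discards the rest. We write $\eta_T:=\sum_{\ell\in T}\eta_\ell$ and $\tau_k:=\eta_1+\dots+\eta_k$.

The messages $M_1,\dots,M_K$ are independent, and $M_k$ is uniform over $\lceil e^{nR_k}\rceil$ values. Each terminal has a quantum memory on a separable Hilbert space. The memories start in a fixed pure product state. At each time $t\in[n]$:

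1. The transmitter produces a mode $A_t$ by an operation on its memory. The operation may depend on the messages and on all earlier feedback.
2. Receiver $k$ applies a quantum instrument to its memory and its new mode $B_{k,t}$. The instrument may depend on its own earlier outcomes.
3. The outcome $F_{k,t}$ is sent noiselessly to the transmitter. Its alphabet is finite but otherwise unrestricted.

At the end, Receiver $k$ measures its memory to guess $M_k$. The mean photon number of the inputs, averaged over time, messages, and feedback, must not exceed $N>0$.

The closure of the set of rate tuples attainable with vanishing error probability is the feedback capacity region $\mathcal C_{\rm Fb}$. Without feedback we denote it $\mathcal C_{\rm NoFb}$. Both regions are convex by time-sharing.

## III. Previous Inner and Outer Bounds

### A. Without feedback

For $K=2$ and $\eta_1<\eta_2$, the region $\mathcal C_{\rm NoFb}$ consists of the nonnegative pairs that satisfy
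$$R_1\le g(\eta_1N)-g(\eta_1s),\qquad R_2\le g(\eta_2s)\tag{1}$$
for some $s\in[0,N]$; see [3], [4]. We use this result only in Theorem 6(b).

For every $K$, the linear entropy power inequality of König and Smith [15] implies that $\mathcal C_{\rm NoFb}$ satisfies
$$\sum_{k=1}^K\frac{R_k}{\eta_k}\le\frac{g(\eta_1N)}{\eta_1}.\tag{2}$$
Appendix A includes a derivation. For identical receivers, time-sharing attains (2).

### B. With feedback

Letting the receivers in a set $T$ cooperate and applying [2] gives
$$\sum_{k\in T}R_k\le g(\eta_TN).\tag{3}$$
We know of no earlier inner bound beyond $\mathcal C_{\rm NoFb}$, and no earlier outer bound beyond (3).

### C. Tools

**(F1) Random coding [16], [17].** Consider an ensemble of states on a separable Hilbert space, with Holevo information $\chi$ and an average state of finite entropy. Draw at most $e^{nR}$ codewords with i.i.d. entries, where $R<\chi$. There are decoding measurements whose error probability, averaged over the codebook, tends to zero uniformly in the transmitted index.

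**(F2) Gentle measurement [18].** If $0\le E\le I$ and $\operatorname{Tr}E\omega\ge1-\epsilon$ for a state $\omega$, then $\|\sqrt E\,\omega\sqrt E-\omega\|_1\le2\sqrt\epsilon$.

**(F3) Minimum output entropy [19].** Any single-mode state, displaced by an independent $\mathcal{CN}(0,c)$ amplitude and averaged, has entropy at least $g(c)$.

## IV. Definitions

**Definition 1 (Load).** The load of a nonnegative vector $r=(r_1,\dots,r_K)$ is
$$\Lambda(r):=\max_\pi\sum_{k=1}^K\frac{r_{\pi(k)}}{\eta_{\pi(1)}+\dots+\eta_{\pi(k)}},$$
where $\pi$ ranges over the permutations of $[K]$.

**Definition 2 (Fair vector).** A nonnegative vector $r$ is *fair* if $r_1/\eta_1\ge\dots\ge r_K/\eta_K$, possibly after relabeling receivers of equal transmissivity.

This is a variant of the one-sided fairness of [11]. Vectors with equal entries are fair. For identical receivers, all nonnegative vectors are fair.

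**Definition 3 (Two-layer input).** Take a *satellite ensemble* $\{P_X,\rho_x\}$ of single-mode states with mean photon number $s\le N$, and an independent *cloud* $U\sim\mathcal{CN}(0,N-s)$. For the input $\mathsf D(U)\rho_X\mathsf D(U)^\dagger$, which has mean photon number $N$, set
$$\chi_k:=I(U;B_k).$$
We write $\tilde B_k$ for the output at Receiver $k$ when the input is $\rho_X$ alone.

## V. Motivation: A Simple Scheme

Let $K=2$ and $\eta_1=\eta_2=1/2$. Without feedback, the sum-capacity is $g(N/2)$.

### A. A scheme for weak signals

Let $N<1$, and use three blocks of equal length.

In the first block, the transmitter sends a binary codeword for Receiver 1 with i.i.d. Bernoulli$(N)$ entries, at a rate just below $h(N)$. A one is sent as a single photon and a zero as the vacuum. Every photon is detected by exactly one receiver, so the two click patterns together reveal the codeword. Receiver 2 compresses its pattern to rate just above $h(N/2)$ and feeds it back. In the second block the roles are exchanged.

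In the third block, the transmitter sends the modular sum of the two feedback indices with a capacity-achieving code. Both receivers can decode it because $h(N/2)<g(N/2)$. Each subtracts its own index and obtains the missing pattern. The resulting sum-rate is
$$R_1+R_2=\tfrac23h(N).\tag{4}$$
The ratio of (4) to $g(N/2)$ tends to $4/3$ as $N\to0$.

### B. Extension to strong signals

For large $N$, single photons are a poor signal set. They can, however, serve as a satellite of small power $s$ underneath a cloud. A receiver that has decoded the cloud can displace it away, and on a pure-loss channel this leaves no background photons.

The satellite lowers the rate of the cloud by $\frac12L(s)+O(s)$. With feedback it carries a sum-rate of $\frac23L(s)+O(s)$. The net gain is therefore positive for small $s$, whatever the value of $N$.

## VI. New Inner and Outer Bounds

**Theorem 1 (Outer bound).** *Every tuple in $\mathcal C_{\rm Fb}$ satisfies, for every permutation $\pi$,*
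$$\sum_{k=1}^K\frac{R_{\pi(k)}}{\eta_{\pi(1)}+\dots+\eta_{\pi(k)}}\le\frac{g(\eta_{\pi(1)}N)}{\eta_{\pi(1)}}.\tag{5}$$

*Proof:* See Appendix A. ∎

Our first achievable region needs only coherent states and feedback from the weaker receiver.

**Theorem 2 (Scheme I).** *Let $K=2$ and $0<s<N$. Take the satellite ensemble of coherent states $|X\rangle$ with $X\sim\mathcal{CN}(0,s)$, for which $\chi_k=g(\eta_kN)-g(\eta_ks)$. Let $Y$ be the result of a finite-outcome measurement on $\tilde B_1$. If $H(Y)<\chi_2-\chi_1$, then*
$$\big(\chi_1,\ I(X;Y,\tilde B_2)\big)\in\mathcal C_{\rm Fb}.$$

*Proof:* See Section IX-A and Appendix C. ∎

Our second region applies to any $K$. Take a finite satellite ensemble, and let $Y_k\in\{0,1\}$ indicate whether a photon is detected in $\tilde B_k$.

A *$k$-cut* is a family $\mathcal A$ of subsets of $[K]$, each containing $k$, such that $\{k\}\in\mathcal A$. For $T\in\mathcal A$ put
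$$\partial_k(T,\mathcal A):=\{k\}\cup\{\ell\notin T:\ T\cup\{\ell\}\notin\mathcal A\}.$$

**Theorem 3 (Scheme II).** *Let $(\theta_T)$ be a probability vector indexed by the nonempty subsets of $[K]$, and set*
$$J_k:=\Big[\min_{k\text{-cuts }\mathcal A}\ \sum_{T\in\mathcal A}\theta_T\,I\big(X;Y_{\partial_k(T,\mathcal A)}\big)-H(Y_{[K]}|X)\Big]^+.\tag{6}$$
*Then $(J_k+R_k')_{k\in[K]}\in\mathcal C_{\rm Fb}$ for all $R_k'\ge0$ with $\sum_kR_k'\le\min_k\chi_k$.*

*Proof:* See Section IX-B and Appendix D. ∎

With single-photon satellites we obtain an explicit region.

**Corollary 1.** *Suppose that $K=2$ and $\Lambda(r)\le1$, or that $r$ is fair and $\sum_kr_k/\tau_k\le1$ in the labeling of Definition 2. Let $0<s<1$ and $s\le N$. Then $\mathcal C_{\rm Fb}$ contains the tuple*
$$R_k=\big[r_kL(s)-s\log(K+1)\big]^++R_k',\qquad k\in[K],$$
*whenever $R_k'\ge0$ and*
$$\sum_kR_k'\le\Big[\min_k\big\{g(\eta_k(N-s))-h(\eta_ks)\big\}\Big]^+.\tag{7}$$

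*Proof:* See Appendix E. ∎

## VII. Usefulness of Feedback

We begin with the photon-starved regime.

**Theorem 4.** *Let $N<1$.*

*(a) Every $R\in\mathcal C_{\rm Fb}$ satisfies $\Lambda(R)\le L(N)+N\log(e^2/\eta_1)$.*

*(b) If $\Lambda(r)\le1$, and if $K=2$ or $r$ is fair, then $\big([r_kL(N)-N\log(K+1)]^+\big)_{k\in[K]}\in\mathcal C_{\rm Fb}$.*

*In particular, for two receivers or for identical receivers, the Hausdorff distance between $\mathcal C_{\rm Fb}$ and $\{R\ge0:\Lambda(R)\le N\log(1/N)\}$ is $O(N)$.*

*Proof:* For $x\le1$ we have $g(x)\le x(1+x)+L(x)\le x\log(e^2/x)$. Part (a) thus follows from Theorem 1. Part (b) is Corollary 1 with $s=N$. ∎

**Corollary 2.** *For every channel, as $N\to0$, the largest rate that all receivers can have simultaneously is*
$$\frac{N\log(1/N)}{\sum_k1/\tau_k}+O(N)\ \text{ with feedback},\qquad\frac{N\log(1/N)}{\sum_k1/\eta_k}+O(N)\ \text{ without}.$$
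*For identical receivers, the ratio of the sum-capacities with and without feedback is at most $K/H_K$ for every $N$, and it tends to $K/H_K$ as $N\to0$.*

*Proof:* The all-one vector is fair and has load $\sum_k1/\tau_k$, so Theorem 4 gives the first expression. The second follows from (2) and time-sharing, since $g(\eta_kN)\ge\eta_kL(N)$.

For identical receivers, averaging (5) over all permutations gives $(H_K/K)\sum_kR_k\le g(\eta_1N)$. The first expression, with $\tau_k=k\eta_1$, shows that this bound is asymptotically attained. ∎

The outer bound is also tight to first order near one corner, at every photon number.

**Theorem 5.** *Fix $N>0$ and numbers $r_2,\dots,r_K$ with $r_2>0$ and $r_2/\eta_2\ge\dots\ge r_K/\eta_K\ge0$. As $\epsilon\downarrow0$,*
$$\max\{R_1:(R_1,\epsilon r_2,\dots,\epsilon r_K)\in\mathcal C_{\rm Fb}\}=g(\eta_1N)-\epsilon\,\eta_1\sum_{k=2}^K\frac{r_k}{\tau_k}+o(\epsilon).\tag{8}$$

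For two receivers, each nat sent to Receiver 2 near this corner thus costs Receiver 1 exactly $\eta_1/(\eta_1+\eta_2)$ nats. By (2), it costs at least $\eta_1/\eta_2$ nats without feedback.

*Proof:* The upper bound is (5) with the identity permutation.

For the lower bound, set $r_1:=\eta_1r_2/\eta_2$ and $\lambda:=\sum_{k=1}^Kr_k/\tau_k$. Then $r/\lambda$ satisfies the hypothesis of Corollary 1. Fix $\delta>0$, and let $s\to0$ be defined by $L(s)=(1+\delta)\lambda\epsilon$. Then $s=o(\epsilon)$, so for small $\epsilon$ each Receiver $k\ge2$ obtains at least $\epsilon r_k$ from the satellite.

Give the entire cloud rate to Receiver 1. For small $s$ the minimum in (7) is attained at $k=1$, and it equals $g(\eta_1N)-\eta_1L(s)+O(s)$. Hence
$$R_1\ge g(\eta_1N)-\Big(\eta_1-\frac{r_1}{\lambda}\Big)L(s)-O(s)=g(\eta_1N)-(1+\delta)\,\epsilon\,\eta_1\sum_{k=2}^K\frac{r_k}{\tau_k}-o(\epsilon).$$
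Since $\delta$ is arbitrary, (8) follows. ∎

**Theorem 6.** *Let $N>0$.*

*(a) For every $K\ge2$ and all transmissivities, $\mathcal C_{\rm NoFb}\subsetneq\mathcal C_{\rm Fb}$.*

*(b) For $K=2$, every pair in $\mathcal C_{\rm NoFb}$ with $R_1,R_2>0$ lies in the interior of $\mathcal C_{\rm Fb}$.*

*Proof:* (a) Apply Theorem 5 with $r_2=1$ and $r_k=0$ for $k>2$. Since $\tau_2>\eta_2$, the resulting tuples violate (2) for small $\epsilon$.

(b) If $\eta_1=\eta_2$, then $\mathcal C_{\rm NoFb}$ is the triangle $R_1+R_2\le g(\eta_1N)$. By (a), the convex set $\mathcal C_{\rm Fb}$ contains a point beyond its hypotenuse, which proves the claim.

Now let $\eta_1<\eta_2$. By (1), it suffices to treat the pairs $(\chi_1,g(\eta_2s))$ with $0<s<N$, where $\chi_k$ is as in Theorem 2. The function $xg'(x)=x\log(1+1/x)$ is strictly increasing. Therefore $g(\eta N)-g(\eta s)$ is strictly increasing in $\eta$, and $\chi_2>\chi_1$.

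Let $Y$ be the output of an on–off detector of efficiency $\gamma>0$, so that
$$\Pr(Y=0\mid X=x)=e^{-\gamma\eta_1|x|^2}.$$
As $\gamma\to0$ we have $H(Y)\to0$. Theorem 2 thus applies for small $\gamma$, and it gives Receiver 2 the rate
$$I(X;Y,\tilde B_2)=g(\eta_2s)+I(X;Y|\tilde B_2).$$

We show that the last term is positive. Given $X$, the outputs are in a product state, so $Y$ is independent of $\tilde B_2$. By phase invariance, the state of $\tilde B_2$ given $Y$ is diagonal in the number basis. If $Z$ denotes the photon count of $\tilde B_2$, then
$$I(X;Y|\tilde B_2)=H(Y|Z)-H(Y|X)=I(X;Y|Z)\ge\Pr(Z=0)\,I(X;Y|Z=0).$$
Given $Z=0$, the variable $X$ is a nondegenerate Gaussian, and $\Pr(Y=0|X)$ is not constant. The right-hand side is therefore positive.

So $R_2$ can be increased while $R_1$ stays fixed. A small amount of time-sharing with $(g(\eta_1N),0)$ then increases both rates. ∎

**Remark 1.** For $\eta_1<\eta_2$, the proof uses feedback only from Receiver 1. The feedback rate is about $H(Y)$ and can be made arbitrarily small.

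## VIII. Examples

**Example 1.** Let $\eta_1=\eta_2=1/2$. The table lists sum-rates in nats per transmitted photon, rounded to two decimals.

| $N$ | Capacity without feedback | Achievable, (4) | New upper bound, (5) | Earlier upper bound, (3) |
|---|---|---|---|---|
| $10^{-1}$ | 2.01 | 2.17 | 2.68 | 3.35 |
| $10^{-2}$ | 3.15 | 3.73 | 4.20 | 5.61 |
| $10^{-3}$ | 4.30 | 5.27 | 5.73 | 7.91 |
| $10^{-6}$ | 7.75 | 9.88 | 10.34 | 14.82 |

**Example 2.** Consider a lossless star coupler, $\eta_k=1/K$, as $N\to0$. A single receiver collecting all the light would obtain rate $L(N)+O(N)$. Without feedback, the $K$ receivers together obtain a fraction $1/K$ of this rate in the limit. With feedback, they obtain exactly the fraction $1/H_K$. For $K=16$, feedback gains a factor of about $4.73$.

## IX. Coding Schemes

Both schemes use the following operation on a block of modes. A receiver holds a list of candidate cloud indices. It applies the Kraus operators $\sqrt{E_w}$, where $\{E_w\}$ is the decoder of (F1) for that list, with the satellite treated as noise. On outcome $\hat w$, Receiver $k$ displaces its modes by $-\sqrt{\eta_k}\,u^n(\hat w)$. We call this *removing the cloud*. It is analyzed in Appendix B.

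### A. Scheme I (Theorem 2)

This scheme uses the piggybacking technique of Wu and Wigger [9]. The weaker receiver's feedback index is placed in the next cloud, where it does not burden that receiver, which already knows it.

Choose rates with
$$R_1<\chi_1,\qquad V>H(Y),\qquad R_1+V<\chi_2,\qquad R_2<I(X;Y,\tilde B_2).\tag{9}$$
There are $m+1$ blocks of length $n$. The messages of the last block and the initial feedback index $v_0$ are fixed.

*1) Codebook generation:* For each block $b$, independently draw cloud codewords $u_b^n(m_1,v)$ with i.i.d. $\mathcal{CN}(0,N-s)$ entries and satellite codewords $x_b^n(m_2)$ with i.i.d. $\mathcal{CN}(0,s)$ entries. The indices $m_1,v,m_2$ have rates $R_1,V,R_2$.

*2) Encoding:* In block $b$, send the coherent state with amplitudes $u_b^n(m_{1,b},v_{b-1})+x_b^n(m_{2,b})$.

*3) Receiver 1:* It removes the cloud, listing only the indices whose second entry is $v_{b-1}$. This yields $m_{1,b}$. It then measures each mode to obtain $y_b^n$, and feeds back the index $v_b$ of $y_b^n$ in the typical set of $Y$. If $y_b^n$ is not typical, it feeds back a default index.

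*4) Receiver 2:* It removes the cloud using the full list, which yields $v_{b-1}$, and it stores its modes. From $v_{b-1}$ it recovers $y_{b-1}^n$. It decodes $m_{2,b-1}$ from this sequence and the stored modes of block $b-1$.

*5) Analysis:* See Appendix C.

### B. Scheme II (Theorem 3)

There is one phase for each nonempty $T\subseteq[K]$, as in the schemes of [11], [12], [20]. Phase $T$ has length $n_T=\lfloor\theta_Tn\rfloor$. The phases run in order of increasing $|T|$.

Let $\mathbf Y_{T,\ell}$ be the click sequence of Receiver $\ell$ in phase $T$. The satellite index of phase $T$ is
$$W_{\{k\}}:=\text{the satellite message for Receiver }k,\qquad W_T:=\big(\mathbf Y_{T\setminus\{\ell\},\ell}\big)_{\ell\in T}\quad\text{for }|T|\ge2.\tag{10}$$

*1) Codebook generation:* For each $T$ and each possible value $w$ of $W_T$, draw a codeword $\mathbf x_T(w)$ with i.i.d. $P_X$ entries. For each phase, also draw a Gaussian cloud codebook of rate below $\min_k\chi_k$, or a single cloud codeword if this minimum is zero. All draws are independent. The clouds carry the message parts of rates $R_k'$.

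*2) Encoding:* In phase $T$, send the satellite states specified by $\mathbf x_T(W_T)$, displaced by the cloud codeword.

*3) Feedback:* After each phase, every receiver removes the cloud, detects photons in each mode, and feeds back its click sequence.

*4) Decoding:* A *hypothesis* of Receiver $k$ consists of a satellite message $\hat w_{\{k\}}$ and of sequences $\hat{\mathbf y}_{T,\ell}$ for all $T\ni k$ and $\ell\notin T$. Together with the receiver's own click sequences, it determines through (10) an index $\hat w_T$ for every $T\ni k$. The hypothesis is *consistent* if
$$\big(\mathbf x_T(\hat w_T),\ \mathbf Y_{T,k},\ (\hat{\mathbf y}_{T,\ell})_{\ell\notin T}\big)$$
is jointly typical, in the sense of [21], for every $T\ni k$ with $\theta_T>0$. The receiver outputs the message of any consistent hypothesis.

*5) Analysis:* See Appendix D.

## X. Related Setups and Previous Works

### A. Laser light and direct detection

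Single-photon sources are not needed for the leading term of Theorem 4.

**Proposition 1.** *Under the hypothesis of Theorem 4(b), rates $r_kL(N)-O(N\log\log(1/N))$ are achievable with on–off coherent states and on–off detectors.*

*Proof:* Use Theorem 3 with $s=N$. The satellite is $|\sqrt a\rangle$ with probability $p=N/a$ and the vacuum otherwise, where $a=1/\log(1/N)$. A pulse causes a click in a set $T$ of receivers with probability $1-e^{-\eta_Ta}\ge\eta_Ta(1-a/2)$. By (15) in Appendix E,
$$I(X;Y_T)\ge\eta_TN(1-a/2)\log(a/N)=\eta_T\big(L(N)-O(N\log\log(1/N))\big).$$
Moreover, $H(Y_{[K]}|X)=p\sum_kh(1-e^{-\eta_ka})=O(N\log(1/a))$. The phase lengths of Appendix E complete the proof. ∎

The discrete-time Poisson BC without dark current is our model restricted to coherent inputs and photon counting. With feedback as in Section II, it therefore has the same leading term.

### B. Packet erasure channels

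The polytope $\{r\ge0:\Lambda(r)\le1\}$ is the permutation bound of [11], [12] for an erasure BC in which a packet reaches Receiver $k$ alone with probability $\eta_k$ and is otherwise lost. Sending one photon in one of many modes creates such a channel. The classical converse applies only once this modulation and its detectors are fixed. Theorem 1 shows that entangled inputs, quantum memories, and collective measurements cannot improve the leading term.

### C. Open cases

Two cases remain open. One is the full region at a fixed $N$. The other is the leading term, as $N\to0$, for general rate vectors that are not fair when there are more than two receivers.

## Appendix A: Proof of Theorem 1

We use the receiver enhancement of Ozarow and Leung [7], the entropy accounting of [2], and the following lemma.

**Lemma 1.** *Let $A$ consist of finitely many modes of finite total energy, and let $D$ be a quantum system with $S(D)<\infty$. Put $f(\tau):=S(\mathcal L_\tau(A)|D)$, with $\mathcal L_\tau$ applied to each mode. Then $f(\tau)/\tau$ is nonincreasing on $(0,1]$.*

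The lemma also follows from the conditional entropy power inequality of De Palma and Trevisan [22]. Concavity of $f$ without conditioning appears in [23]. We give a direct proof.

*Proof:* Let $u,d\ge0$ with $u+2d\le1$. Split off from $A$ three outputs $C_1,C_2,C_3$ of fractions $d,u,d$. Strong subadditivity gives
$$S(C_1C_2|D)+S(C_2C_3|D)\ge S(C_1C_2C_3|D)+S(C_2|D).$$
By (P1), this reads $2f(u+d)\ge f(u+2d)+f(u)$. So $f$ is midpoint concave on $[0,1]$. It is bounded, because $|f(\tau)|\le S(\mathcal L_\tau(A))$ and the energy is finite. Hence $f$ is concave. Since $f(0)=0$, the claim follows. ∎

The proof of Theorem 1 does not use the ordering of the $\eta_k$, so we may take $\pi$ to be the identity.

*Step 1: Form of the receivers.* We let each receiver keep every system that it would discard. By Stinespring's theorem, each outcome of each instrument then has a single Kraus operator.

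Let $Q_k^t$ be the quantum memory of Receiver $k$ after time $t$, let $F_k^t:=(F_{k,1},\dots,F_{k,t})$, and put $D_k^t:=(Q_k^t,F_k^t)$. These systems arise from finite-energy modes by isometries and by dephasing of finite registers. All entropies below are therefore finite. For $k=0,\dots,K$ define
$$f_{k,t}(\tau):=S\big(\mathcal L_\tau(A_t)\,\big|\,M_{[k]},D_{[k]}^{t-1}\big).$$

*Step 2: One rate.* Fano's inequality, data processing, and the independence of the messages give
$$nR_k\le I(M_k;D_{[k]}^n|M_{[k-1]})+o(n).$$
The system $D_{[k]}^t$ is obtained from $(D_{[k]}^{t-1},B_{[k],t})$ by a channel. Operations at the other terminals do not change its joint state with the messages. Therefore
$$\begin{aligned}
&I(M_k;D_{[k]}^t|M_{[k-1]})-I(M_k;D_{[k]}^{t-1}|M_{[k-1]})\\
&\quad\le S(B_{[k],t}|M_{[k-1]},D_{[k]}^{t-1})-S(B_{[k],t}|M_{[k]},D_{[k]}^{t-1})\\
&\quad\le f_{k-1,t}(\tau_k)-f_{k,t}(\tau_k).
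\end{aligned}$$
The last step uses (P1) and removes $D_k^{t-1}$ from the first conditioning, by strong subadditivity. Summing over $t$ gives
$$nR_k\le\sum_{t=1}^n\big[f_{k-1,t}(\tau_k)-f_{k,t}(\tau_k)\big]+o(n).\tag{11}$$

*Step 3: The weighted sum.* By Lemma 1, $f_{k,t}(\tau_{k+1})/\tau_{k+1}\le f_{k,t}(\tau_k)/\tau_k$ for $1\le k<K$. Dividing (11) by $\tau_k$ and summing over $k$ thus yields
$$n\sum_{k=1}^K\frac{R_k}{\tau_k}\le\frac1{\tau_1}\sum_tf_{0,t}(\tau_1)-\frac1{\tau_K}\sum_tf_{K,t}(\tau_K)+o(n).\tag{12}$$
The photon constraint and the concavity of $g$ give $\sum_tf_{0,t}(\tau_1)\le ng(\eta_1N)$.

*Step 4: The last sum is nonnegative.* Its individual terms can be negative, because $A_t$ may be entangled with the receivers' memories.

Consider Kraus operators $G_i$ with $\sum_iG_i^\dagger G_i=I$, acting on a state $\rho$. The operator $G_i\rho G_i^\dagger$ has the same nonzero spectrum as $\sqrt\rho\,G_i^\dagger G_i\sqrt\rho$, and the latter operators sum to $\rho$. By concavity, the average entropy of the post-measurement states is at most $S(\rho)$. This is Lindblad's inequality [24].

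Apply it to the joint instrument of all receivers, conditionally on the messages and the past feedback. With $\sigma_t:=S(Q_{[K]}^t|M_{[K]},F_{[K]}^t)$ we get
$$\sigma_t\le S\big(Q_{[K]}^{t-1},B_{[K],t}\,\big|\,M_{[K]},F_{[K]}^{t-1}\big)=\sigma_{t-1}+f_{K,t}(\tau_K).$$
We have $\sigma_0=0$. Also $\sigma_n\ge0$, because the conditioning is classical. Hence $\sum_tf_{K,t}(\tau_K)\ge0$, and (12) gives (5). ∎

*Derivation of (2).* Without feedback, put $f_k(\tau):=S(\mathcal L_\tau(A^n)|M_{[k]})$. Fano's inequality gives $nR_k\le f_{k-1}(\eta_k)-f_k(\eta_k)+o(n)$. Divide by $\eta_k$, sum over $k$, and apply Lemma 1 with $\eta_k\le\eta_{k+1}$. Finally use $f_K\ge0$ and $f_0(\eta_1)\le ng(\eta_1N)$.

## Appendix B: Removing the Cloud

**Lemma 2.** *Fix $\delta>0$ and a cloud index $w$. Suppose that the list of Receiver $k$ contains $w$, does not depend on the cloud codebook, and has either one entry or at most $e^{n(\chi_k-\delta)}$ entries. Let the satellite sequence $X^n$ be i.i.d. $P_X$ and independent of the cloud codebook.*

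*Given the codebook and $X^n$, let $\Omega$ be the joint state of all guesses and modes after every receiver has removed the cloud. Then, uniformly in $w$ and the lists,*
$$\mathbb E\Big\|\Omega-|w\rangle\langle w|^{\otimes K}\otimes\bigotimes_{i=1}^n\mathcal N(\rho_{X_i})\Big\|_1\to0.\tag{13}$$

*Proof:* Fix the codebook and $X^n$, and let $\omega$ be the joint channel output. Put $E:=\bigotimes_kE_w^{(k)}$ and $\epsilon:=1-\operatorname{Tr}E\omega$. By the union bound, $\epsilon$ is at most the sum of the receivers' error probabilities.

Averaged over $X^n$, Receiver $k$ sees a memoryless classical–quantum channel from $U$ with Holevo information $\chi_k$. So $\mathbb E\epsilon\to0$ by (F1).

The branch in which all receivers guess $w$ is $\sqrt E\,\omega\sqrt E$. By (F2) it is within $2\sqrt\epsilon$ of $\omega$. The other branches have total weight $\epsilon$. By (P2), the displacements for the guess $w$ map $\omega$ to $\bigotimes_i\mathcal N(\rho_{X_i})$. The norm in (13) is thus at most $2\sqrt\epsilon+\epsilon$, and Jensen's inequality completes the proof. ∎

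Two consequences apply to both schemes.

*Ideal blocks.* Call a block or phase *ideal* if $\Omega$ is replaced by the second state in (13). Given the past, the indices sent in a block are fixed, its codebooks are fresh, and cloud removal does not touch previously stored systems. We can therefore make the blocks ideal one at a time, in chronological order. Each replacement changes the average error probability by $o(1)$, and the number of blocks is fixed. It suffices to analyze ideal blocks.

*Photon constraint.* Averaged over the codebooks, the input has $N$ photons per use, whether or not errors occur. By Markov's inequality, the codebooks that use at most $(1+\delta)N$ photons per use have probability at least $\delta/(1+\delta)$. If the average error probability vanishes, one of these codebooks has vanishing error probability. Lengthening the code by a fraction $\delta$ of vacuum inputs restores the constraint. We then let $\delta\to0$.

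## Appendix C: Analysis of Scheme I

The lists of Receivers 1 and 2 have rates $R_1$ and $R_1+V$, and they contain the transmitted index. By (9), Lemma 2 applies.

With ideal blocks, Receiver 1 knows $m_{1,b}$ and Receiver 2 knows $v_b$. Averaged over the satellite codebook, $Y_b^n$ is i.i.d. Since $V>H(Y)$, the index $v_b$ determines $Y_b^n$ with probability tending to one.

Receiver 2 then holds the output of the memoryless classical–quantum channel $X\mapsto(Y,\tilde B_2)$. By (F1) and (9), it decodes $m_{2,b}$ with vanishing error probability.

Because $H(Y)<\chi_2-\chi_1$, the conditions (9) allow rate pairs arbitrarily close to the one in Theorem 2. Letting $n\to\infty$ and then $m\to\infty$ proves the theorem. ∎

## Appendix D: Analysis of Scheme II

With ideal phases, the cloud messages are decoded correctly. The clicks are outputs of the classical memoryless channel $P_{Y_{[K]}|X}$. We group the decoding errors by cuts, as in the analysis of relay networks [25], [26].

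Fix $k$. If $J_k=0$, we send no satellite message to Receiver $k$. Otherwise let its satellite message have rate $\rho<J_k$. The index $W_T$ is independent of the codebook of phase $T$. By the law of large numbers, the true hypothesis is consistent with probability tending to one.

For a hypothesis with a wrong message, the family
$$\mathcal A:=\{T\ni k:\ \hat w_T\ne W_T\}$$
is a $k$-cut. If $\ell\notin T$ and $T\cup\{\ell\}\notin\mathcal A$, then (10) forces $\hat{\mathbf y}_{T,\ell}=\mathbf Y_{T,\ell}$. For each $T\in\mathcal A$, consistency therefore requires that the untransmitted codeword $\mathbf x_T(\hat w_T)$ be jointly typical with the *true* sequences $\mathbf Y_{T,\ell}$, $\ell\in\partial_k(T,\mathcal A)$.

Condition on the messages, the transmitted codewords, and all click sequences. The transmitter reads one codeword per phase, at an index fixed before that phase. The unread codewords thus remain independent, with i.i.d. entries.

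Fix $\mathcal A$, and build the consistent hypotheses with this cut phase by phase, in chronological order. When phase $T$ is reached, $\hat w_T$ is determined by the earlier choices, which do not involve the unread codewords of phase $T$. Two standard typicality estimates apply [21], with $\delta\to0$ as the typicality parameter tends to zero.

- For any codeword, at most $\exp\{n_T(H(Y_{[K]}|X)+\delta)\}$ choices of $(\hat{\mathbf y}_{T,\ell})_{\ell\notin T}$ are jointly typical with it.
- If $T\in\mathcal A$, the codeword is jointly typical with the required true sequences with probability at most $\exp\{-n_T(I(X;Y_{\partial_k(T,\mathcal A)})-\delta)\}$.

There are at most $e^{n\rho}$ wrong messages. Multiplying the estimates over the phases, the expected number of consistent hypotheses with cut $\mathcal A$ is at most
$$\exp\Big\{n\Big(\rho+H(Y_{[K]}|X)-\sum_{T\in\mathcal A}\theta_TI\big(X;Y_{\partial_k(T,\mathcal A)}\big)+2\delta\Big)+O(1)\Big\}.\tag{14}$$
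By (6), this tends to zero for small $\delta$. A union bound over the finitely many receivers and cuts completes the proof. ∎

## Appendix E: Proof of Corollary 1

*Step 1: Information quantities.* Suppose that the satellite is "on" with probability $p$ and the vacuum otherwise, and that "on" causes a click in the set $T$ with probability $q$. A click reveals that the input was "on", so only the presence of a click matters. With the concave function $\phi(x):=-(1-x)\log(1-x)$, which satisfies $\phi(0)=0$,
$$I(X;Y_T)=h(pq)-p\,h(q)=qL(p)+\phi(pq)-p\,\phi(q)\ge qL(p).\tag{15}$$

Now let the satellite be one photon with probability $s$. The photon reaches one of the $K$ receivers or is lost, so
$$I(X;Y_T)\ge\eta_TL(s),\qquad H(Y_{[K]}|X)\le s\log(K+1).\tag{16}$$
Given $U$, the mode $B_k$ has entropy $h(\eta_ks)$. By (F3), its average state has entropy at least $g(\eta_k(N-s))$. Hence the right-hand side of (7) is at most $\min_k\chi_k$.

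By (6) and (16), it remains to find $\theta_T\ge0$ with $\sum_T\theta_T\le1$ such that
$$\sum_{T\in\mathcal A}\theta_T\,\eta_{\partial_k(T,\mathcal A)}\ge r_k\quad\text{for every }k\text{ and every }k\text{-cut }\mathcal A.\tag{17}$$
Unused time can be added to any phase.

*Step 2: A flow for each receiver.* For $T\ni k$ and $u\ge0$ define
$$p_k(T,u):=e^{-\eta_ku}\prod_{\ell\in T\setminus\{k\}}(1-e^{-\eta_\ell u})\prod_{\ell\notin T}e^{-\eta_\ell u},\qquad t_k(T):=r_k\int_0^\infty p_k(T,u)\,du .$$
Differentiating $p_k(T,u)$ in $u$ and integrating over $[0,\infty)$ gives
$$\Big(\eta_k+\sum_{\ell\notin T}\eta_\ell\Big)t_k(T)=r_k\mathbf 1\{T=\{k\}\}+\sum_{\ell\in T\setminus\{k\}}\eta_\ell\,t_k(T\setminus\{\ell\}).\tag{18}$$

Sum (18) over $T\in\mathcal A$. Each term $\eta_\ell t_k(T)$ with $\ell\notin T$ and $T,T\cup\{\ell\}\in\mathcal A$ appears on both sides and cancels. The remaining terms on the right are nonnegative, so
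$$\sum_{T\in\mathcal A}t_k(T)\,\eta_{\partial_k(T,\mathcal A)}\ge r_k .$$
Thus $\theta_T:=\max_{k\in T}t_k(T)$ satisfies (17).

*Step 3: Total duration.* If $K=2$, then (18) gives $t_k(\{k\})=r_k/\tau_2$ and $t_k(\{1,2\})=r_k/\eta_k-r_k/\tau_2$. Hence
$$\sum_T\theta_T=\max\Big\{\frac{r_1}{\eta_1}+\frac{r_2}{\tau_2},\ \frac{r_2}{\eta_2}+\frac{r_1}{\tau_2}\Big\}=\Lambda(r)\le1 .$$

Now let $r$ be fair. For $u>0$ and $k\in T$,
$$r_k\,p_k(T,u)=\frac{r_k}{\eta_k}\cdot\frac{\eta_k}{e^{\eta_ku}-1}\cdot\prod_{\ell\in T}(1-e^{-\eta_\ell u})\prod_{\ell\notin T}e^{-\eta_\ell u}.$$
The first factor is nonincreasing in $k$ by fairness. So is the second, because $x/(e^{xu}-1)$ decreases in $x$. The products do not depend on $k$. The maximum that defines $\theta_T$ is therefore attained at $k=\min T$.

Summing $p_k(T,u)$ over all $T$ with $\min T=k$ gives $e^{-\tau_ku}$. Consequently,
$$\sum_T\theta_T=\sum_{k=1}^Kr_k\int_0^\infty e^{-\tau_ku}\,du=\sum_{k=1}^K\frac{r_k}{\tau_k}\le1 .\qquad∎$$

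## References

[1] V. Giovannetti, S. Guha, S. Lloyd, L. Maccone, J. H. Shapiro, and H. P. Yuen, "Classical capacity of the lossy bosonic channel: The exact solution," *Phys. Rev. Lett.*, vol. 92, 027902, 2004.

[2] D. Ding, Y. Quek, P. W. Shor, and M. M. Wilde, "Entropy bound for the classical capacity of a quantum channel assisted by classical feedback," in *Proc. IEEE ISIT*, 2019; arXiv:1902.02490.

[3] S. Guha, J. H. Shapiro, and B. I. Erkmen, "Classical capacity of bosonic broadcast communication and a minimum output entropy conjecture," *Phys. Rev. A*, vol. 76, 032303, 2007.

[4] OpenAI, "The entropy photon-number inequality," preprint, Sep. 2026, github.com/openai/math.

[5] A. El Gamal, "The feedback capacity of degraded broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[6] G. Dueck, "Partial feedback for two-way and broadcast channels," *Inform. Control*, vol. 46, 1980.

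[7] L. H. Ozarow and S. K. Leung-Yan-Cheong, "An achievable region and outer bound for the Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[8] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[9] Y. Wu and M. Wigger, "Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels," arXiv:1401.6219.

[10] L. Georgiadis and L. Tassiulas, "Broadcast erasure channel with feedback: Capacity and algorithms," in *Proc. NetCod*, 2009.

[11] C.-C. Wang, "On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[12] M. Gatzianas, L. Georgiadis, and L. Tassiulas, "Multiuser broadcast erasure channel with feedback: Capacity and algorithms," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

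[13] G. Smith and J. A. Smolin, "Extensive nonadditivity of privacy," *Phys. Rev. Lett.*, vol. 103, 120503, 2009.

[14] E. Levi and U. Pereg, "Classical feedback in a quantum network," arXiv:2509.16333.

[15] R. König and G. Smith, "The entropy power inequality for quantum systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[16] A. S. Holevo, "Quantum coding theorems," *Russian Math. Surveys*, vol. 53, 1998.

[17] M. Hayashi and H. Nagaoka, "General formulas for capacity of classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[18] A. Winter, "Coding theorem and strong converse for quantum channels," *IEEE Trans. Inf. Theory*, vol. 45, 1999; T. Ogawa and H. Nagaoka, "Making good codes for classical-quantum channel coding via quantum hypothesis testing," *ibid.*, vol. 53, 2007.

[19] V. Giovannetti, A. S. Holevo, and R. García-Patrón, "A solution of Gaussian optimizer conjecture for quantum channels," *Commun. Math. Phys.*, vol. 334, 2015.

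[20] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[21] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[22] G. De Palma and D. Trevisan, "The conditional entropy power inequality for bosonic quantum systems," *Commun. Math. Phys.*, vol. 360, 2018.

[23] N. Lupu-Gladstein, A. Hertz, K. Heshami, and A. Z. Goldberg, "Entanglement, loss, and quantumness: When balanced beam splitters are best," arXiv:2411.03423.

[24] G. Lindblad, "An entropy inequality for quantum measurements," *Commun. Math. Phys.*, vol. 28, 1972.

[25] A. S. Avestimehr, S. N. Diggavi, and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[26] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.
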